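\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sin}{\Sigma_{\mathrm{in}}}
\newcommand{\im}{\mathrm{Imm}}
\newcommand{\lf}[1]{\mathrm{left}(#1)}
\newcommand{\rg}[1]{\mathrm{right}(#1)}

\title{The Rate-Immediacy Barrier by Counting Checks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen, Schulman and Srivastava (CCC 2026) showed that a tree code with constant
distance and non-trivial \emph{immediacy} has vanishing rate. Their main theorem
says that an $(\alpha,\ell)$-immediacy code has rate at most $1/(\alpha\ell)$.
They prove it by an induction on entropies, driven by a form of the data
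processing inequality.

We give a half-page proof that uses no information theory and no induction. We
treat each local decoder as a parity check, write down the probability that a
uniformly random word passes all the checks, and apply the AM--GM inequality.
This gives the theorem and its extension to deficient codes at once, with the
original constants, for arbitrary alphabets and non-linear codes. As a
by-product, we remove a $\log\log n$ factor from their distance bound for
constant-rate codes with the immediacy of the construction of Gelles et al.\
(SODA 2016).
\end{abstract}

\section{Introduction}

A party to a conversation over a noisy channel must encode each symbol before
knowing the next one. Tree codes, due to Schulman~\cite{Sch93,Sch96}, provide a
distance guarantee under this constraint.

\begin{definition}[Tree codes~\cite{Sch93}]
A map $c\colon\Sin^n\to\Sigma^n$ is a \emph{tree code} of depth $n$ and distance
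$\delta$ if $c(x)_t$ depends only on $x_1,\dots,x_t$, and whenever $x$ and $x'$
first differ at $s$, their encodings differ on at least a $\delta$ fraction of
$[s,t]$ for each $s\le t\le n$. Its \emph{rate} is
$\rho=\log|\Sin|/\log|\Sigma|$.
\end{definition}

Schulman proved that constant rate and constant distance can be achieved
together, but explicit constructions lagged behind for three decades. At constant
distance, Evans, Klugerman and Schulman~\cite{EKS94} obtained rate
$\Omega(1/\log n)$, and Cohen, Haeupler and Schulman~\cite{CHS18} obtained rate
$\Omega(1/\log\log n)$. At constant rate, Gelles, Haeupler, Kol, Ron-Zewi and
Wigderson~\cite{GHKRW16} obtained distance $\Omega(1/\log n)$.

\subsection{Immediacy}

Cohen, Schulman and Srivastava~\cite{CSS26} traced these losses to a common
cause: the constructions react to every disagreement between two messages,
although only the first one matters in the definition. In the simplest version
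of this property, a code has an increasing integer-valued \emph{immediacy
function} $\im$, with parameter $\delta$, if $x_s\ne x'_s$ forces $c(x)$ and
$c(x')$ to differ on at least a $\delta$ fraction of $[s,s+\im(k))$, for every
$k\ge1$ with $s+\im(k)\le n$.

\begin{theorem}[Main result of~\cite{CSS26}; informal]\label{thm:informal}
Fix $\delta>0$ and a suitably fast-growing function $\im$, such as $2^k$ or
$2^{2^k}$. Tree codes of depth $n$ with immediacy function $\im$ and parameter
$\delta$ have rate $O(1/\im^{-1}(n))$.
\end{theorem}

The formal result is a rate bound for the wider class of \emph{immediacy codes}.
It is stated below as Theorem~\ref{thm:main}, and our purpose is to give a
simpler proof of it.

\subsection{Related work}

\paragraph*{The earlier proof}
The only previous proof we know is the original one~\cite[Section~4]{CSS26}. It
first enlarges the alphabet to make the code systematic. It then uses a
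data-processing lemma, proved with conditional mutual information, to show that
the two parts of each block of a random codeword share information. Next it sums
the block entropies at each level, and shows by subadditivity and induction that
this potential decreases. Finally it estimates the potential at the top and
bottom levels. The argument is run again, with error terms, for deficient codes.
The proof given here needs none of these steps.

\paragraph*{Recent constructions}
Explicit tree codes of constant rate and distance have now been announced by
Dittmer and Ostrovsky~\cite{DO26} and by Wang~\cite{Wang26}. This is consistent
with the barrier, since a tree code need not have immediacy.

\paragraph*{Counting arguments}
Measuring redundancy by the fraction of words that satisfy a set of parity checks
is textbook coding theory. Taking geometric means of a counting inequality is
also a classical alternative to entropy: compare Schrijver's~\cite{Schrijver78}
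and Radhakrishnan's~\cite{Rad97} proofs of Br\'egman's theorem. For linear codes
with hierarchical locality, Sasidharan, Agarwal and Kumar~\cite{SAK15} proved a
Singleton-type bound to which every level contributes a term. Their bound
suggested the improvement in Section~\ref{sec:app}, but we do not use it.

\subsection{Technical overview and organization of the paper}

An immediacy code comes with decoders $\phi_1,\dots,\phi_N$, where $\phi_k$
recovers the message symbols in a set $L_k$ from the codeword symbols in a set
$R_k$. Given a message $x$, we can test \emph{any} word $y\in\Sigma^n$ by asking
whether $\phi_k(y_{R_k})=x_{L_k}$. Let $q=|\Sin|$. If these tests behaved like
independent parity checks, a uniformly random word would pass them all with
probability $q^{-\sum_k|L_k|}$. But at least one word passes, namely $c(x)$. So
we would get $|\Sigma|^n\ge q^{\sum_k|L_k|}$, which is the desired bound.

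The tests may in fact be biased and dependent. However, the conditional
probability of passing the $k$th test, given the earlier ones, is exactly
$q^{-|L_k|}$ \emph{on average over $x$}. By the AM--GM inequality, this is
enough.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:codes} recalls the
definitions, states the theorem and derives Theorem~\ref{thm:informal} from it.
The whole of the new proof is in Section~\ref{sec:proof}.
Section~\ref{sec:app}, on which nothing else depends, sharpens one of the
applications in~\cite{CSS26}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation}
Alphabets are finite, $q=|\Sin|$, $[n]=\{1,\dots,n\}$ and $\lg=\log_2$. Intervals
consist of integers. The restriction of a string $y$ to a set $R$ of positions is
$y_R$.

\paragraph*{Two elementary facts}
Let $y$ be uniform in $\Sigma^n$. If the events $E$ and $F$ are determined by
$y_R$, the event $G$ is determined by $y_{[n]\setminus R}$, and
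$\Pr[F\cap G]>0$, then
\begin{equation}\label{eq:indep}
  \Pr[E\mid F\cap G]=\frac{\Pr[E\cap F]\Pr[G]}{\Pr[F]\Pr[G]}=\Pr[E\mid F].
\end{equation}
The other fact is the AM--GM inequality: the geometric mean of finitely many
positive numbers is at most their arithmetic mean.

\section{Immediacy codes}\label{sec:codes}

The definitions and statements in this section are due to Cohen, Schulman and
Srivastava~\cite[Section~3]{CSS26}.

\begin{definition}[Laminar partitions]
Let $\alpha>0$. An \emph{$(\alpha,\ell)$-laminar partition} of $[n]$ is a
sequence $P_0,\dots,P_\ell$ of partitions of $[n]$. The members of $P_i$ are the
\emph{blocks of level $i$}. Each block $B$ of level $i\ge1$ is split into two
disjoint non-empty sets $\lf B$ and $\rg B$, subject to two conditions.
\begin{enumerate}
\item (Size) $|\lf B|\ge\alpha|B|$.
\item (Laminarity) Both $\lf B$ and $\rg B$ are unions of blocks of level $i-1$.
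\end{enumerate}
\end{definition}

\begin{definition}[Immediacy codes, deficient immediacy codes]
Fix a map $c\colon\Sin^n\to\Sigma^n$ and an $(\alpha,\ell)$-laminar partition of
$[n]$. Call a block $B$ of positive level \emph{decodable} if $c(x)_{\rg B}$
determines $x_{\lf B}$, that is, if some function
$\phi_B\colon\Sigma^{\rg B}\to\Sin^{\lf B}$ satisfies
\[
  \phi_B\bigl(c(x)_{\rg B}\bigr)=x_{\lf B}\qquad\text{for all }x\in\Sin^n.
\]
The map $c$ is an \emph{$(\alpha,\ell)$-immediacy code} if all blocks of positive
level are decodable. It is a \emph{$D$-deficient $(\alpha,\ell)$-immediacy code}
if the sizes of those that are not decodable sum to at most $D$.
\end{definition}

\subsection{Rate upper bounds for immediacy codes}

The following statement combines the two theorems of~\cite[Section~3.1]{CSS26}.

\begin{theorem}[Rate upper bound]\label{thm:main}
Every $D$-deficient $(\alpha,\ell)$-immediacy code $c\colon\Sin^n\to\Sigma^n$
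satisfies
\[
  \lg|\Sigma|\ \ge\ \alpha\Bigl(\ell-\frac Dn\Bigr)\lg|\Sin|.
\]
In particular, every $(\alpha,\ell)$-immediacy code satisfies
$\lg|\Sigma|\ge\alpha\ell\lg|\Sin|$.
\end{theorem}

The parameters $\alpha$, $\ell$ and $D$ may depend on $n$ in any way.

\subsection{Immediacy functions and immediacy codes}

For completeness, we recall the reduction of~\cite[Section~3.2]{CSS26} that turns
Theorem~\ref{thm:main} into the precise form of Theorem~\ref{thm:informal}.

\begin{corollary}\label{cor:imm}
Let $c\colon\{0,1\}^n\to\Sigma^n$ have immediacy function $\im$ with parameter
$\delta\in(0,1)$, and put $\kappa=\lfloor\lg(2/\delta)\rfloor$. Suppose that
$n=2\,\im(\ell t)$ for positive integers $\ell$ and $t$, and that
$2^{\kappa+1}\im((j-1)t)$ divides $\im(jt)$ for $1\le j\le\ell$. Then
\[
  \rho\le\frac{4t}{\delta\cdot\im^{-1}(n/2)}.
\]
\end{corollary}

\begin{proof}
Note that $\delta/2\le2^{-\kappa}<\delta$. Let $P_j$ cut $[n]$ into intervals of
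length $2\,\im(jt)$. For $B\in P_j$ with $j\ge1$, let $\lf B$ consist of the
first $2^{-\kappa}\im(jt)$ positions of $B$. By the divisibility assumption, this
is a $(\delta/4,\ell)$-laminar partition. If two messages differ at $s\in\lf B$,
their encodings differ in at least $\delta\,\im(jt)>|\lf B|$ positions of
$[s,s+\im(jt))\subseteq B$, hence somewhere in $\rg B$. So $B$ is decodable.
Theorem~\ref{thm:main} now gives $1/\rho\ge\delta\ell/4$, and
$\ell=\im^{-1}(n/2)/t$.
\end{proof}

The divisibility assumption holds with $t=\kappa+1$ for $\im(k)=2^k$, and with
$t=\lceil\lg(\kappa+2)\rceil$ for $\im(k)=2^{2^k}$. For constant $\delta$, the
resulting bounds are $\rho=O(1/\log n)$ and $\rho=O(1/\log\log n)$.

\section{Rate upper-bound for immediacy codes}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the decodable blocks as $B_1,\dots,B_N$, lower levels first. Write $L_k$,
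$R_k$ and $\phi_k$ for the left part, right part and decoder of $B_k$. Blocks of
the same level are disjoint, and $R_k$ is a union of blocks of any one lower
level. Hence
\begin{equation}\label{eq:nested}
  \text{for all $j<k$, either $B_j\subseteq R_k$ or $B_j\cap R_k=\emptyset$.}
\end{equation}

Let $y$ be a uniformly random word in $\Sigma^n$. For each message
$x\in\Sin^n$, let $E_k(x)$ be the event that $\phi_k(y_{R_k})=x_{L_k}$. All these
events hold when $y=c(x)$. So the conditional probabilities
$p_k(x)=\Pr[E_k(x)\mid E_1(x),\dots,E_{k-1}(x)]$ are defined and positive, and
\begin{equation}\label{eq:product}
  |\Sigma|^{-n}\ \le\ \Pr[E_1(x)\cap\dots\cap E_N(x)]\ =\ \prod_{k=1}^N p_k(x).
\end{equation}

The event $E_k(x)$ reads only $y_{R_k}$. By~\eqref{eq:nested}, each earlier event
reads $y$ only inside $R_k$ or only outside it. By~\eqref{eq:indep}, those of the
second kind can be dropped from the conditioning:
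\[
  p_k(x)=\Pr\bigl[\,\phi_k(y_{R_k})=x_{L_k}\ \bigm|\ E_j(x)
  \text{ for all $j<k$ with }B_j\subseteq R_k\,\bigr].
\]
The remaining conditions involve $x$ only through $x_{R_k}$. So if we vary
$x_{L_k}$ and keep the rest of $x$ fixed, the conditioning does not change, and
the $q^{|L_k|}$ values of $p_k(x)$ sum to $1$. Thus the arithmetic mean of $p_k$
over all messages is $q^{-|L_k|}$, and its geometric mean is at most
$q^{-|L_k|}$.

Taking the geometric mean of~\eqref{eq:product} over all messages gives
$|\Sigma|^{-n}\le\prod_kq^{-|L_k|}$, that is,
\begin{equation}\label{eq:count}
  n\lg|\Sigma|\ \ge\ \sum_{k=1}^N|L_k|\cdot\lg q.
\end{equation}
The theorem follows, since
$\sum_k|L_k|\ge\alpha\sum_k|B_k|\ge\alpha(\ell n-D)$.
\end{proof}

\paragraph*{Remark}
The derivation of~\eqref{eq:count} used the laminar partition only
through~\eqref{eq:nested}. So \eqref{eq:count} holds for every list of sets
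$B_k=L_k\sqcup R_k\subseteq[n]$ that satisfies~\eqref{eq:nested} and for which
$c(x)_{R_k}$ determines $x_{L_k}$.

\section{A sharper bound for the GHKRZW immediacy property}\label{sec:app}

Let $n$ and $m$ be powers of two and let $\delta\in(0,1)$. A \emph{dyadic
interval} is a set $(aw,(a+1)w]\subseteq[n]$, where $w$ is a power of two and $a$
is an integer. Any two dyadic intervals are nested or disjoint. Consider the
following property of a map $c\colon\Sin^n\to\Sigma^n$.
\begin{quote}
$(\ast)$ If $B$ is a dyadic interval with $|B|\ge2m$ and two messages differ in
the first half of $B$, then their encodings differ in at least $\delta|B|$
positions of $B$.
\end{quote}
This property is implied by the GHKRZW immediacy condition
of~\cite[Section~5.3]{CSS26}. It is observed there that the constant-rate code
of~\cite{GHKRW16} meets that condition with $m=\Theta(\log n)$ and
$\delta=\Theta(1/\log n)$. It is also proved there that, for such $m$, constant
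rate forces $\delta=O(\log\log n/\log n)$. The gap arises because only one in
every $\Theta(\log(1/\delta))$ dyadic lengths is used. The remark above lets us
use consecutive lengths.

\begin{proposition}\label{prop:ghk}
If $c$ satisfies $(\ast)$, then
\[
  \lg|\Sigma|\ \ge\ \frac\delta4\cdot\lg\frac{n}{2\max(m,1/\delta)}\cdot\lg|\Sin|.
\]
\end{proposition}

\begin{proof}
Let $\beta$ be the power of $1/2$ with $\delta/2\le\beta<\delta$, and put
$w_0=\max(2m,1/\beta)\le2\max(m,1/\delta)$. We may assume $n>w_0$, as the claim
is trivial otherwise. For each power of two $w\in[w_0,n/2]$, select the $n/(2w)$
dyadic intervals $B=(aw,(a+1)w]$ with $a$ \emph{odd}. Split each into the set $L$
of its first $\beta w$ positions and the rest $R$. Then $L$ is a dyadic interval
within the first half of $B$, and $|L|<\delta|B|$. By $(\ast)$, $c(x)_R$
determines $x_L$.

List the selected intervals with shorter ones first. To
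verify~\eqref{eq:nested}, suppose that $B'$ precedes $B=(aw,(a+1)w]$ and meets
$R$ without being contained in it. Then $B'$ is a proper dyadic subinterval of
$B$ that meets both $L$ and $R$. As $L$ is dyadic, $B'\supseteq L$, so
$B'=(aw,aw+|B'|]$. But $aw$ is an even multiple of $|B'|$, so $B'$ was not
selected, a contradiction.

Each of the $\lg(n/w_0)$ lengths contributes $\beta n/2\ge\delta n/4$ to the sum
in~\eqref{eq:count}, and the claim follows.
\end{proof}

Suppose that $m=O(\log n)$ and the rate is constant. If $\delta\ge1/\lg n$, then
Proposition~\ref{prop:ghk} gives $1/\rho\ge(1-o(1))\,\delta\lg n/4$. So in all
cases $\delta=O(1/\log n)$. The parameter $\delta$ achieved in~\cite{GHKRW16} is
therefore optimal, up to a constant factor, among constant-rate codes with its
immediacy property.

\end{document}
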